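\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Double Counting and the Ramsey Number $R(K_4^-,K_4^-,K_4^-)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lidick\'y and Pfender proved that $R(K_4^-,K_4^-,K_4^-)=28$ using flag algebras and a semidefinite program indexed by $2589$ colored graphs. We give a short proof that needs no computer. It consists of three double counts and a parity observation, and it relies on no other Ramsey number and no classification of colorings.
\end{abstract}

\section{Introduction}

For graphs $G_1,\dots,G_k$, the Ramsey number $R(G_1,\dots,G_k)$ is the least $n$ such that every $k$-coloring of the edges of $K_n$ has, for some $i$, a copy of $G_i$ in the $i$th color. A coloring on one vertex fewer that avoids all these copies is called a Ramsey graph. We consider three colors, each avoiding the graph $K_4^-$ obtained from $K_4$ by deleting an edge.

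Lidick\'y and Pfender~\cite{LP} showed how to bound small Ramsey numbers with Razborov's flag algebras~\cite{Raz}. They determined seven numbers exactly, by separate computations. Their abstract leads with $R(K_4^-,K_4^-,K_4^-)=28$, which we take as their main theorem and reprove here in full. We do not treat their other values and bounds. Their upper bound comes from generating $2589$ colored graphs on six vertices, solving a semidefinite program numerically, and rounding the solution to a rational certificate. We know of no earlier proof that can be checked by hand.

Our tools are classical. We start from Goodman's count of triangles~\cite{Goo}, which Rousseau and Sheehan~\cite{RS} applied to two-color Ramsey numbers of books, $K_4^-$ among them. We then repeat the count inside neighborhoods, in the spirit of Giraud~\cite{Gir} and of the subgraph counting identities of McKay and Radziszowski~\cite{MR}. On $28$ vertices, the first count forces many rainbow triangles, while the second limits how many of them can use edges of monochromatic triangles. The remaining step, Lemma~\ref{lem:cells}, shows that the other edges cannot make up the difference.

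Section~\ref{sec:results} states the theorem and describes a Ramsey graph. We fix notation in Section~\ref{sec:terms}, carry out the three counts in Section~\ref{sec:counts}, and combine them in Section~\ref{sec:proof}. Section~\ref{sec:details} has two remarks that are not needed for the proof.

\section{Results}\label{sec:results}

\begin{theorem}[Lidick\'y and Pfender~\cite{LP}]\label{thm:main}
$R(K_4^-,K_4^-,K_4^-)=28$.
\end{theorem}

The upper bound improved on Piwakowski's bound of $30$~\cite{Piw}. The lower bound is due to Exoo~\cite{Exo}, and can be obtained by splitting the $16$-regular Schl\"afli graph into two colors and giving its complement the third; see~\cite{SWR}. For completeness we verify such a coloring, written in the standard symplectic coordinates for this graph.

Call a $3$-edge-coloring of a complete graph \emph{good} if it has no monochromatic $K_4^-$. Equivalently, every edge lies in at most one monochromatic triangle.

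\begin{proof}[Proof of the lower bound]
Take the $27$ vertices $\F_3^2\times\F_3$. For $u=(x,s)$ and $v=(y,t)$, let
\[
f(u,v)=t-s-\det(x,y)=-f(v,u).
\]
Give $uv$ color $0$ if $x=y$ or $f(u,v)=0$. Otherwise give it color $1$ if $y-x$ is parallel to $(1,0)$ or $(0,1)$, and color $2$ if $y-x$ is parallel to $(1,1)$ or $(1,-1)$.

Let $uvw$ be a monochromatic triangle, where $w$ has first coordinate $z\in\F_3^2$. We show that $u$ and $v$ determine $w$. If $x=y$, then the color is $0$ and $f(u,w)\ne f(v,w)$. This forces $z=x$, so $w$ is the third vertex with first coordinate $x$. If $x\ne y$, the same argument applied to the other two edges shows that $x,y,z$ are distinct. We have
\begin{equation}\label{eq:f}
f(u,v)+f(v,w)+f(w,u)=-\det(y-x,z-x).
\end{equation}
The points $x,y,z$ are collinear. In color $0$ this follows from~\eqref{eq:f}, and in the other colors two of the three differences must be parallel. So $z$ is the third point of the line $xy$, and the three values of $f$ in~\eqref{eq:f} sum to zero. They are all zero or all nonzero, and hence are equal in $\F_3$. Now $f(v,w)=f(u,v)$ determines $w$.
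\end{proof}

\section{Counting terminology}\label{sec:terms}

Fix a good coloring of $K_n$, with the integers modulo $3$ as colors. Let $N_i(u)$ be the set of vertices joined to $u$ in color $i$. Since the coloring is good, \emph{the edges of color $i$ inside $N_i(u)$ form a matching}. A triangle is \emph{rainbow} if it uses all three colors. If a triangle lies in $N_i(u)$, we call $u$ an \emph{apex of color $i$} of this triangle.

An \emph{arc} is an ordered pair $(u,v)$ of distinct vertices. If $uv$ has color $i$, we associate with this arc the numbers
\begin{gather*}
d=|N_i(u)|,\qquad \lambda=|N_i(u)\cap N_i(v)|\in\{0,1\},\\
a=|N_i(u)\cap N_{i+1}(v)|,\qquad b=|N_i(u)\cap N_{i+2}(v)|,\qquad c=|N_{i+1}(u)\cap N_{i+2}(v)|.
\end{gather*}
The symbol $\sum$ always denotes a sum over all $n(n-1)$ arcs. The edge $uv$ lies in exactly $c(u,v)+c(v,u)$ rainbow triangles, and every arc satisfies
\begin{equation}\label{eq:ab}
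a+b=d-1-\lambda.
\end{equation}

A \emph{cell} is a set $N_j(u)\cap N_k(v)$ with $u\ne v$ and $j\ne k$. We index cells by the pairs $\{(u,j),(v,k)\}$, and count them separately even if they coincide as sets. Each edge $uv$ has six cells: those defining $a,b,c$ for $(u,v)$, and those defining $a,b,c$ for $(v,u)$.

Finally, consider a monochromatic triangle, of color $i$ say, together with a vertex outside it. At most one of the three edges between them has color $i$. So the colors of these edges form one of the patterns
\begin{equation}\label{eq:patterns}
ijj,\qquad ijk,\qquad jjj,\qquad jjk,
\end{equation}
where $j$ and $k$ are the other two colors, in either order. Counting over all colors, let $r$ be the number of such pairs with pattern $ijk$, and $q$ the number with pattern $jjk$.

\section{Using double counting to bound the Ramsey number}\label{sec:counts}

The first count is Goodman's, written for three colors.

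\begin{lemma}\label{lem:goodman}
$\sum 2c=\sum(n+1-3d+2\lambda)$.
\end{lemma}

\begin{proof}
The sum $\sum\lambda$ counts each monochromatic triangle six times, $\sum(a+b)$ counts each triangle with exactly two colors twice, and $\sum c$ counts each rainbow triangle three times. Therefore
\[
\sum\bigl(\lambda+3(a+b)+2c\bigr)=6\binom n3=\sum(n-2).
\]
Now substitute~\eqref{eq:ab}.
\end{proof}

The second count takes place inside the neighborhoods.

\begin{lemma}\label{lem:apex}
There are exactly $r$ pairs consisting of a rainbow triangle and one of its apexes. Moreover,
\[
r+2q=\sum\lambda c=\sum\left(ab-\frac{(d-1)(d-2)}3+\frac{(n-3)\lambda}3\right).
\]
\end{lemma}

\begin{proof}
We compare two families of pairs.
\begin{enumerate}
\item[(A)] A monochromatic triangle and a vertex outside it. There are $\frac16\sum(n-3)\lambda$ such pairs.
\item[(B)] A triangle and one of its apexes. There are $\frac16\sum(d-1)(d-2)$ such pairs.
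\end{enumerate}
A triangle with an apex of color $i$ has at most one edge of color $i$. So the patterns~\eqref{eq:patterns} also classify (B), now by the colors of the triangle itself.

Each of the first three patterns occurs equally often in (A) and in (B). Pattern $jjj$ describes the same objects in both families: a monochromatic triangle with an apex of another color. For $ijj$ and $ijk$, a pair in (A) is a triangle $uxy$ of color $i$ and a vertex $w$ with $uw$ of color $i$. Send it to the triangle $wxy$ with apex $u$. This preserves the pattern, and it is a bijection because $xy$ is the only edge of color $i$ in $wxy$. Hence, if $q'$ pairs in (B) have pattern $jjk$, then
\begin{equation}\label{eq:diff}
q-q'=\frac16\sum\bigl((n-3)\lambda-(d-1)(d-2)\bigr).
\end{equation}

In the four patterns, the number of ways to choose one edge of color $j$ and one of color $k$ is $0,1,0,2$, respectively. In (A), such a choice is a rainbow triangle on an edge of the monochromatic triangle, so $r+2q=\sum\lambda c$. In (B), it is a pair of edges of colors $i+1$ and $i+2$ inside $N_i(u)$ that meet at a vertex $v$, so $r+2q'=\sum ab$. Together with~\eqref{eq:diff}, this proves the lemma.
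\end{proof}

The third count controls the arcs with $\lambda=0$. It uses the fact that large cells force pairs counted by $r$ and $q$.

\begin{lemma}\label{lem:cells}
$r+2q\ge\sum(1-\lambda)(7c+3d-51)$.
\end{lemma}

\begin{proof}
Suppose that a cell $N_j(u)\cap N_k(v)$ has $p$ vertices, spans $e$ edges of color $j$ or $k$, and contains $\beta$ rainbow triangles. We claim that
\begin{equation}\label{eq:cell}
e\ge 2p-6\qquad\text{and}\qquad\beta\ge 3p-12.
\end{equation}
Any four vertices span at least two edges of color $j$ or $k$, as the third color has no $K_4^-$. This gives the first inequality for $p=4$, and it is trivial for $p\le3$. By averaging, any five vertices span at least $\lceil10/3\rceil=4$ such edges. Averaging again, for $p\ge5$ we get
\[
e\ge\frac4{10}\binom p2=2p-6+\frac{(p-5)(p-6)}5\ge 2p-6.
\]
Inside the cell, each of the colors $j$ and $k$ is a matching, and at least $2e-p$ vertices are covered by both matchings. The two partners of such a vertex must be joined in the third color. This gives a rainbow triangle, and different vertices give different triangles. Thus $\beta\ge 2e-p\ge 3p-12$, proving~\eqref{eq:cell}.

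A rainbow triangle has at most one apex of each color, since an apex forms a monochromatic triangle with the edge of its color. If the triangle has $h\le3$ apexes, it lies in $\binom h2\le h$ cells. By Lemma~\ref{lem:apex}, the total of $\beta$ over all cells is therefore at most $r$. Keeping only the cells of arcs with $\lambda=0$, and using~\eqref{eq:cell} and~\eqref{eq:ab}, we obtain
\begin{equation}\label{eq:r}
r\ge\sum(1-\lambda)\bigl(3(a+b+c)-36\bigr)=\sum(1-\lambda)(3c+3d-39).
\end{equation}

Next, let $(u,v)$ be an arc of color $i$, and let $xy$ be an edge in $N_{i+1}(u)\cap N_{i+2}(v)$. If $xy$ has color $i+1$, then the triangle $uxy$ and the vertex $v$ form a pair counted by $q$. If $xy$ has color $i+2$, the same holds for $vxy$ and $u$. No pair arises twice: $x$ and $y$ are the two vertices of the triangle joined to the outside vertex in the same color, and the colors then determine the order of $u$ and $v$. Again keeping only the arcs with $\lambda=0$, we get from~\eqref{eq:cell} that
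\begin{equation}\label{eq:q}
q\ge\sum(1-\lambda)(2c-6).
\end{equation}
Adding twice~\eqref{eq:q} to~\eqref{eq:r} finishes the proof.
\end{proof}

\section{Application of the method: $R(K_4^-,K_4^-,K_4^-)\le28$}\label{sec:proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that $K_{28}$ has a good coloring. Since $r+2q=\sum\lambda c$, Lemma~\ref{lem:cells} can be rewritten as
\[
7\sum c-8\sum\lambda c+3\sum(1-\lambda)(d-17)\le0.
\]
Multiply by $6$, and substitute for the first two sums from Lemmas~\ref{lem:goodman} and~\ref{lem:apex} with $n=28$. The result is
\begin{equation}\label{eq:total}
\sum W\le0,
\end{equation}
where the \emph{weight} of an arc is
\[
W=21(29-3d+2\lambda)-48ab+16(d-1)(d-2)-400\lambda+18(1-\lambda)(d-17).
\]
We contradict~\eqref{eq:total} by showing that the arcs leaving any vertex $u$ have positive total weight.

By~\eqref{eq:ab} we have $4ab=(d-1-\lambda)^2-(a-b)^2$, so
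\[
W=12(a-b)^2+
\begin{cases}
4d^2-69d+323&\text{if }\lambda=0,\\
4d^2-63d+235&\text{if }\lambda=1.
\end{cases}
\]
Over the integers, the first quadratic is smallest at $d=9$, so $W\ge26$ whenever $\lambda=0$. If $\lambda=1$ and $d$ is odd, then $a+b$ is odd and $(a-b)^2\ge1$. This gives the following lower bounds, valid for both values of $\lambda$.
\[
\begin{array}{|l|c|c|c|c|c|c|}
\hline
d=|N_i(u)|&\le6&7&8&9&10&\ge11\\
\hline
\text{weight of one arc from $u$ to $N_i(u)$}&1&2&-13&4&5&26\\
\text{weight of all arcs from $u$ to $N_i(u)$}&0&14&-104&58&50&286\\
\hline
\end{array}
\]
The last row follows from the one above it, except when $d=9$. In that case the matching of color $i$ misses a vertex of $N_i(u)$. So one of the nine arcs has $\lambda=0$, and the total is at least $26+8\cdot4=58$.

The sizes of the three neighborhoods of $u$ add up to $27$. If one of them is at least $11$, the arcs leaving $u$ weigh at least $286-2\cdot104>0$. Otherwise the sizes are $(9,9,9)$, $(8,9,10)$ or $(7,10,10)$ in some order, and the weight is at least $174$, $4$ or $114$, respectively. This contradicts~\eqref{eq:total}.
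\end{proof}

\section{More details on the method}\label{sec:details}

The two identities can be tested on the Ramsey graph of Section~\ref{sec:results}. There $\lambda=1$ for every arc. Each vertex starts $16$ arcs with $d=8$ and $a=b=3$, and $10$ arcs with $d=10$ and $a=b=4$. Lemmas~\ref{lem:goodman} and~\ref{lem:apex} both give $\sum c=27\cdot48$.

The identities also explain where the threshold comes from. Consider the special case in which every arc has $\lambda=1$ and $d=(n-1)/3$. The average of $c$ is $2$ by Lemma~\ref{lem:goodman}, and it is at most $(12d-4-d^2)/12$ by Lemma~\ref{lem:apex}. Hence $d\le6+2\sqrt2$ and $n\le19+6\sqrt2\approx27.49$. For comparison, the semidefinite program in~\cite{LP} bounds the order of a good coloring by about $27.51$.

\end{document}
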